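# The special couplings of the quantum sine-Gordon, Zhiber-Shabat and related systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all couplings at which a local chiral current commutes with the Hamiltonian in the sine-Gordon model, the Zhiber-Shabat model and three related models with no classical limit. The sine-Gordon model has exactly two such couplings. The Zhiber-Shabat model has an infinite discrete series, and in the other three models they are dense on the positive axis. For any number of exponentials with positive charges, we relate the existence of a current to the growth of a Nichols algebra.

Classification codes: PACS 02.30.Ik, 11.25.Hf

## 1. Introduction

An integral of motion commutes with the Hamiltonian, but its density usually does not. Kryukov [1] found that at certain couplings a local density is itself conserved. He considered the light-cone Hamiltonians
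$$
{\cal H}_k=\int :\!e^{\alpha\chi(\xi)}\!:d\xi+\int :\!e^{k\alpha\chi(\xi)}\!:d\xi ,\qquad k=-1,\ -2,\ \frac1{\alpha^2},\ \frac2{\alpha^2},\ \frac4{\alpha^2},
$$
where $\chi(\xi)\chi(\xi')\sim\ln(\xi-\xi')$. The first two are the sine-Gordon and Zhiber-Shabat models. We call a coupling *special* if some nonconstant differential polynomial in $\partial\chi$ commutes with the Hamiltonian. A computer search through level 10 gave seven special pairs $(\alpha,k)$ in [1]. Such a search cannot exclude any coupling, since a current may first occur at a higher level.

Integrals of motion at generic coupling were constructed in [2,3]. The currents commuting with a single exponential form a Virasoro algebra or an extension of it [4,5]. At the sine-Gordon point $\alpha^2=2$ they form the $c=1$ Virasoro algebra (see [6] for a recent account).

Semikhatov and Tipunin [7] identified algebras of screening operators with Nichols algebras, and Lentner [8] proved the Nichols relations under convergence conditions. Finite-dimensional Nichols algebras are expected to give well-behaved kernels of screenings [9]. That theory normally starts from a common Virasoro field, which exists when the charges are linearly independent. With one boson and several exponentials there is usually no such field, and the question is whether the kernel contains anything but constants. We know of no earlier answer valid at all levels for any of the five models.

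Our first result gives this answer for all complex $\alpha\ne0$.

**(A)** *The special couplings are exactly the following.*

- *For $k=-1$: $\alpha^2=1,\,2$.*
- *For $k=-2$: $\alpha^2=2/3$ and $\alpha^2=1,3,5,7,\dots$.*
- *For $k=m/\alpha^2$ with $m=1,2,4$: the positive rational $\alpha^2$ such that neither $\alpha^2$ nor $m^2/\alpha^2$ is an even integer; the value $\alpha^2=m$, where the exponentials coincide; and, for $m=2$, the values $\alpha^2=1,\,4$.*

The second result concerns ${\cal H}=\sum_{j=1}^M\int:\!e^{a_j\chi}\!:d\xi$ with distinct positive $a_j$. Let ${\cal B}$ be the Nichols algebra with braiding $q_{jl}=e^{i\pi a_ja_l}$ (its definition is recalled in section 5).

**(B)** *If $\dim{\cal B}<\infty$, then ${\cal H}$ has a nonconstant conserved current. If ${\cal H}$ has such a current, then ${\cal B}$ has polynomial growth. When all $a_ja_l$ are rational and no $a_j^2$ is an even integer, a current exists if and only if $\dim{\cal B}<\infty$.*

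Sections 3 and 4 prove (A) for $k=-1,-2$. Sections 5 and 6 prove (B), and section 7 completes (A).

## 2. Conserved currents and screening operators

Write $\partial\chi(z)=\sum J_nz^{-n-1}$. On the Fock space $F_\mu=\mathbb C[x_1,x_2,\dots]e^\mu$ we have $J_0=\mu$, $J_{-n}=x_n$ and $J_n=n\partial_n$ for $n>0$, where $\partial_n=\partial/\partial x_n$. The variable $x_n$ has *level* $n$ and *degree* 1. We denote by $\bar u$ the part of $u$ of highest degree.

A vector $v\in F_0$ is identified with the normally ordered field $v(w)=\sum v_{(n)}w^{-n-1}$ in which $x_n$ stands for $\partial^n\chi/(n-1)!$. For a function $y(w)$, let $v[y](w)$ be the result of substituting $y^{(n-1)}(w)/(n-1)!$ for $x_n$.

For charges $c_1,\dots,c_L$ at points $z_1,\dots,z_L$ put
$$
\gamma=\sum c_j,\qquad p_n=\sum c_jz_j^n,\qquad \Delta=\prod_{j<l}(z_j-z_l)^{c_jc_l},
$$
$$
\phi(z)=\sum_{n\ge1}\frac{x_nz^n}{n},\qquad X=\Delta\exp\sum_jc_j\phi(z_j)=\Delta\exp\sum_{n\ge1}\frac{x_np_n}{n}.
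$$
The operators $V_a(z)=\,:\!e^{a\chi(z)}\!:\,=\sum e^a_{(n)}z^{-n-1}$ act by
$$
V_{c_1}(z_1)\cdots V_{c_L}(z_L)\,fe^\mu=X\prod_j z_j^{c_j\mu}\,f(x_n-p_{-n})\,e^{\mu+\gamma}.\tag{2.1}
$$
With the contour prescription of [1], the commutator of $\int V_a$ with $v$ is proportional to $Q_av$, where $Q_a=e^a_{(0)}$. Different $Q_a$ take values in different Fock spaces. So the conserved currents are the elements of
$$
K(a_1,\dots,a_M)=\{v\in F_0:\ Q_{a_1}v=\dots=Q_{a_M}v=0\}.
$$
This vertex algebra is graded by level. Below, a *current* is a nonzero homogeneous element of positive level.

Suppose that every $Q_{c_j}$ kills $v$. Then
$$
\mathop{\rm Res}_{z_j=w}\,X\,G(w)=0,\qquad G(w)=v\Big[\phi'+\sum_l\frac{c_l}{\,\cdot\,-z_l}\Big](w).\tag{2.2}
$$
Indeed, the residue is proportional to the polynomial $Q_{c_j}v$ evaluated on the Taylor coefficients at $w$ of $\phi'+\sum_{l\ne j}c_l/(\cdot-z_l)$.

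The space $K(a)$ contains the Virasoro vertex algebra ${\rm Vir}_a$ generated by
$$
T=\tfrac12x_1^2+\lambda_ax_2,\qquad\lambda_a=\frac a2-\frac1a .
$$
Note that ${\rm Vir}_a={\rm Vir}_{-2/a}$. For $n\ge2$ the mode $L_{-n}$ equals $t_n+\lambda_a(n-1)x_n$ plus terms that preserve the degree, where $t_n=\frac12\sum_{j+l=n}x_jx_l$. The $t_n$ are algebraically independent, because $t_n$ is the first to contain $x_{n-1}$. Hence the two highest parts of a nonconstant element of ${\rm Vir}_a$ have the form
$$
f(t_2,\dots,t_r)\qquad\text{and}\qquad\lambda_a\sum_{n\le r}(n-1)x_n\frac{\partial f}{\partial t_n},\qquad\frac{\partial f}{\partial t_r}\neq0 .
$$
The sum is nonzero, since only its last term contains $x_r$. Thus the element determines $\lambda_a$, and
$$
{\rm Vir}_a\cap{\rm Vir}_b=\mathbb C\quad\text{unless }a=b\text{ or }ab=-2.\tag{2.3}
$$

It also follows that the dimension of ${\rm Vir}_a$ at level $n$ is the number of partitions of $n$ minus that of $n-1$. On $F_0$ the operator $Q_a$ lowers the level by one. So $K(a)={\rm Vir}_a$ if and only if $Q_aF_0=F_a$. We need the known fact
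$$
K(a)={\rm Vir}_a,\quad Q_aF_0=F_a\qquad\text{if }a^2\notin\mathbb Q_{>0}\text{ or }a^2=2,4,6,\dots\tag{2.4}
$$
For $a^2=4,6,\dots$ this is proved in section 2 of [5]. For $a^2=2$, the operator $Q_a$ is the raising operator of a locally finite $sl_2$ action, so it maps weight 0 onto weight 2.

For $a^2\notin\mathbb Q_{>0}$ we use the determinant formula of [10]. It says that $F_\mu$ is the Verma module generated by $e^\mu$ unless $\mu=(1-r)a/2+(s-1)/a$ with integers $r,s\ge1$. For $\mu=a$ this exception would require $a^2=2(s-1)/(r+1)$. Since $Q_a$ commutes with the Virasoro algebra and $Q_ax_1=-ae^a$, it is onto.

In each of the five models, $\alpha^2\notin\mathbb Q_{>0}$ implies $k^2\alpha^2\notin\mathbb Q_{>0}$, $k\ne1$ and $k\alpha^2\ne-2$. By (2.3) and (2.4), *every special value of $\alpha^2$ is a positive rational number.*

## 3. Neutral clusters of charges

We now derive an obstruction that does not depend on the level of the current. It was suggested by the asymptotic expansion of nonlocal integrals of motion in local ones [11], but the derivation is algebraic.

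Let $\sum c_j=0$, and let $\tau=\sum c_jz_j$ be the dipole moment. Fix $P\ne0$, put $\Psi=\Delta e^{P\tau}$, and let ${\cal R}$ be the ring generated by the $(z_j-z_l)^{\pm1}$. *If $K(c_1,\dots,c_L)$ contains a current $v$, then*
$$
\tau^2\Psi=\sum_j\partial_{z_j}(R_j\Psi)\quad\text{for some }R_j\in{\cal R}.\tag{3.1}
$$

To prove this, put $Y(z)=XG(0)=X\,v(x_n-p_{-n})$ and carry the whole cluster around a large circle:
$$
A=\frac1{2\pi i}\oint Y(z_1+s,\dots,z_L+s)\,ds .
$$
We set $x_1=P$, expand in $x_2,x_3,\dots$, and calculate the coefficients of $A$ in two ways.

By (2.2), the polar part of $Y$ at $z_j=0$ is $\sum_{n\ge1}Y_{j,n}z_j^{-n-1}$, with no simple pole. Here $Y_{j,n}$ is $X|_{z_j=0}$ times a polynomial in the $x$'s and the $z_l^{-1}$, $l\neq j$. The contribution of $s=-z_j$ to $A$ is
$$
\sum_{n\ge1}\frac{(-\partial_{z_j})^n}{n!}\,Y_{j,n}\big((z_l-z_j)_{l\ne j}\big).
$$
Neutrality gives $\sum_lc_l(z_l-z_j)=\tau$. Therefore every coefficient of $A$ has the form of the right side of (3.1).

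On the other hand, $A/\Psi$ is the coefficient of $s^{-1}$, at large $s$, in
$$
\exp\Big(\sum_{n\ge2}\frac{x_np_n(s)}n\Big)\Big(v\big(x_n-p_{-n}(s)\big)-v(x_n)\Big),
$$
where $p_n(s)=\sum c_j(z_j+s)^n=n\tau s^{n-1}+O(s^{n-2})$. The subtracted term has no negative powers of $s$.

Give $x_n$ the *order* $n-1$ and $s$ the order $-1$. Since $v$ has a fixed level, its part of lowest order is $\bar v$. The lowest-order part of the last expression is then
$$
\exp\Big(\tau\sum_{n\ge2}x_ns^{n-1}\Big)\sum_{n\le r}n\tau s^{-n-1}\partial_n\bar v ,
$$
where $x_r$ is the last variable occurring in $\bar v$. In the coefficient of $s^{-1}$, the only term containing $x_{r+1}$ is
$$
r\,\tau^2\,x_{r+1}\,\partial_r\bar v .
$$
The polynomial $\partial_r\bar v$ is nonzero and homogeneous in level, so it remains nonzero at $x_1=P$. Thus some coefficient of $A$ is a nonzero multiple of $\tau^2\Psi$. This proves (3.1).

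We will also need a variant. Suppose in addition that $e^{c_j}_{(1)}v=0$ for $j=1,2$. As in (2.2), $Y_{1,1}=Y_{2,1}=0$, so $(z_1-z_2)Y$ has no residue at any $z_j=0$. The same proof then gives (3.1) with $\Psi$ replaced by $(z_1-z_2)\Psi$.

## 4. The sine-Gordon and Zhiber-Shabat theories

Let $\alpha^2>0$. To apply (3.1) we construct a linear functional $\ell$ on ${\cal R}$ that vanishes on all $\Psi^{-1}\partial_{z_j}(R\Psi)$. A current can exist only if $\ell(\tau^2)=0$. We write $(y)_n=\Gamma(y+n)/\Gamma(y)$. This rational function of $y$ is finite for every $n\in\mathbb Z$ unless $y$ is a positive integer.

For the sine-Gordon theory take the charges $(\alpha,-\alpha)$, $t=z_1-z_2$ and $P=-1/\alpha$. Then $\Psi=t^{-\alpha^2}e^{-t}$. The functional $\ell(t^n)=(1-\alpha^2)_n$ kills $(n-\alpha^2)t^{n-1}-t^n$, as required. Hence
$$
\ell(t^2)=(1-\alpha^2)(2-\alpha^2)=0 .
$$
Both values are special, as found in [1]. The currents are $x_1^2$ for $\alpha^2=2$ and $x_1^3-x_3$ for $\alpha^2=1$ (see the Appendix).

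For the Zhiber-Shabat theory take the charges $(\alpha,\alpha,-2\alpha)$ and $P=-1/\alpha$. Put $t_j=z_j-z_3$, $\sigma=t_1+t_2$, $\delta=t_1-t_2$ and $\rho=t_1t_2$. Then $\tau=\alpha\sigma$ and
$$
\Psi=\rho^{\kappa-1}\delta^{2g-1}e^{-\sigma},\qquad\kappa=1-2\alpha^2,\quad g=\frac{1+\alpha^2}2 .
$$
The ring ${\cal R}$ is spanned by the $\sigma^n\delta^j\rho^l$ with $n\ge0$ and $j,l\in\mathbb Z$.

For the moment let $\kappa,g$ be large independent parameters, and put $\eta=\kappa+g-\frac12$. The substitution $\delta^2=\sigma^2y$ and the duplication formula give the Laguerre-Selberg integral
$$
\int_{t_1,t_2>0}\sigma^n\rho^{\kappa-1}|\delta|^{2g-1}e^{-\sigma}\,dt_1dt_2={\rm const}\cdot4^g\,\Gamma(g)\Gamma(\kappa)\Gamma(\eta)\,(2\eta)_n .
$$
So the normalized average vanishes on functions odd in $\delta$, and
$$
\ell(\sigma^n\delta^{2j}\rho^l)=4^j(g)_j(\kappa)_l(\eta)_{j+l}(2\eta+2j+2l)_n .
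$$
For each fixed $R$ and large $\kappa,g$, integration by parts gives $\ell(\Psi^{-1}\partial_{t_j}(R\Psi))=0$. These identities, and the linear relations needed for $\ell$ to be well defined, are rational in $\kappa,g$. They persist wherever the formula for $\ell$ has no poles. Thus
$$
\text{if }\kappa,g,\eta\notin\mathbb Z_{>0},\ \text{ then (3.1) implies }\ \ell(\sigma^2)=2\eta(2\eta+1)=0.\tag{4.1}
$$
In our case $\kappa<1$ and $\eta=1-\frac32\alpha^2<1$. Either $g$ is a positive integer, or $(2-3\alpha^2)(3-3\alpha^2)=0$. So $\alpha^2$ is an odd integer or $2/3$.

All these values are special. For $\alpha^2=1$ the field $T$ is conserved. A current for $\alpha^2=2/3$ is given in the Appendix.

Let $\alpha^2=n\ge3$ be odd. We work in the lattice vertex superalgebra $\bigoplus_{j\in\mathbb Z}F_{j\alpha}$, on which $D=Q_{-2\alpha}$ is an even derivation. Consider the odd fields
$$
\psi=e^\alpha,\qquad\psi'=D\psi .
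$$
They form the doublet of [12], and we use $D$ as in section 3 of [5]. We have $D\psi'=0$, because $D^2$ lowers the level on $F_\alpha$ by 2. Also $\psi_{(0)}\psi=0$, and therefore $Q_\alpha^2=0$. Applying $D$ once and twice to $\psi_{(0)}\psi=0$ gives
$$
\psi_{(0)}\psi'+\psi'_{(0)}\psi=0,\qquad\psi'_{(0)}\psi'=0.\tag{4.2}
$$
Hence $u=Q_\alpha\psi'=\psi_{(0)}\psi'\in F_0$ is killed by both $Q_\alpha$ and $D$. By (2.1),
$$
u=\mathop{\rm Res}_z\mathop{\rm Res}_y\,z^ny^{-2n}(z-y)^{-2n}e^{\alpha\phi(z)-2\alpha\phi(y)},\qquad|z|>|y| .
$$
This vector has level $3n-2$. In its linear term $\phi(y)$ does not contribute, since $y^{-2n}y^{3n-2}$ is regular. The coefficient of $x_{3n-2}$ is
$$
\frac{\alpha}{3n-2}\binom{4n-2}{2n-1}\ne0 .
$$
So $u$ is a current, and (A) is proved for $k=-1,-2$.

The level can be lowered by one. By skew-symmetry, the two terms of the first identity in (4.2) agree modulo total derivatives, so $u=\partial v$. The operator $\partial$ commutes with the screenings and is injective on $F_\mu$ for $\mu\ne0$. Therefore $v$ is a current of level $3\alpha^2-3$. For $\alpha^2=3$ this is the level 6 reported in [1]. The next member, $\alpha^2=5$, has level 12.

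## 5. Currents from finite-dimensional Nichols algebras

In this section and the next, $a_1,\dots,a_M$ are distinct positive numbers. Consider words $\omega=(c_1,\dots,c_L)$ in these letters. The quantum symmetrizer is
$$
{\rm Sym}\,\omega=\sum_{s\in S_L}\Big(\prod_{j<l,\ s(j)>s(l)}e^{i\pi c_jc_l}\Big)\,s\omega ,
$$
where $s\omega$ has the letter $c_j$ in place $s(j)$. The Nichols algebra ${\cal B}$ is the linear span of all words modulo the kernel of Sym.

Let $S_\omega f$ be the integral of (2.1) over $z_j=e^{i\theta_j}$, $0<\theta_j<2\pi$. We take $z_j^b=e^{ib\theta_j}$ and $(z_j-z_l)^b=z_j^b(1-z_l/z_j)^b$, with the principal branch in the last factor. The result is a formal series in $x$ whose coefficients are integrals of bounded functions. We have
$$
(z_j-z_l)^b=|z_j-z_l|^b\,e^{ib(\theta_j+\theta_l-\pi)/2}\times\begin{cases}1,&\theta_j<\theta_l,\\ e^{i\pi b},&\theta_j>\theta_l.\end{cases}
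$$
Let $S^{\rm ord}_\omega$ be the same integral over $\theta_1<\dots<\theta_L$, extended linearly in $\omega$. Splitting the domain according to the order of the angles gives the mechanism of [7,8]:
$$
S_\omega=S^{\rm ord}_{{\rm Sym}\,\omega}.\tag{5.1}
$$

Suppose that $\dim{\cal B}<\infty$. Choose a longest word $\omega$ with ${\rm Sym}\,\omega\ne0$, and let $S_\omega$ act on $F_{-\gamma}$, so that its values have charge zero. For $b>0$ the binomial series of $(1-y)^b$ converges absolutely on $|y|=1$. So the residue defining $Q_{a_j}$ can be taken on the unit circle, and
$$
2\pi i\,Q_{a_j}S_\omega f=S_{(a_j,\omega)}f=0
$$
by (5.1). Every homogeneous component of $S_\omega f$ therefore lies in $K(a_1,\dots,a_M)$. It remains to show that some $S_\omega f$ is not constant.

Write
$$
S_\omega f=\Lambda\Big(e^{\sum x_np_n/n}f(x_n-p_{-n})\Big),
$$
where $\Lambda$ is integration against a finite complex measure. Suppose that all $S_\omega f$ are constant. Take any $f$ and any $n$ so large that $x_n$ does not occur in $f$. Put $f_-=f(-p_{-1},-p_{-2},\dots)$. The coefficient of $x_n$ in $S_\omega(x_nf)$ gives
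$$
\Lambda(f_-)=\frac1n\,\Lambda(p_np_{-n}f_-).
$$
Since $|p_n|\le\gamma$, letting $n\to\infty$ gives $\Lambda(f_-)=0$. This is the constant term of $S_\omega f$, so $S_\omega=0$. By induction on the degree of $f$, the functional $\Lambda$ then vanishes on all polynomials in the $p_n$, $n\in\mathbb Z$.

Regard a configuration as the positive measure $\sum c_j\delta_{z_j}$ on the circle. The positive measures of mass $\gamma$ form a compact space. The $p_n$ separate its points, and $p_{-n}$ is the complex conjugate of $p_n$. By the Stone-Weierstrass theorem, the image of the measure $\Lambda$ on this space is zero.

But a configuration of distinct points determines both its ordered angles and its word, because the $a_j$ are distinct. So the terms on the right of (5.1) are carried by disjoint sets and cannot cancel. This contradicts ${\rm Sym}\,\omega\ne0$ and proves the first statement of (B).

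## 6. Growth of the Nichols algebra

Now let $v\in K(a_1,\dots,a_M)$ be a current of level $N$. Consider the words of length $L$ in which each letter occurs a prescribed number of times. Let $d$ be the dimension of their span in ${\cal B}$. We will construct $d$ independent solutions $u\in F_\gamma$ of
$$
v_{(n)}u=0\qquad(n\ge2N),\tag{6.1}
$$
all of level at most $R=O(L^{10})$. Implied constants depend only on $a_1,\dots,a_M$.

**Counting the solutions.** Let $u$ satisfy (6.1). Let $x_r$ and $x_m$ be the last variables in $\bar v$ and $\bar u$. Suppose that $m\ge2N$, and take $n=m+r-1$.

The mode $v_{(n)}$ lowers the level, so each of its terms contains an annihilation operator. It therefore raises the degree by at most $\deg v-2$. The part that raises it by exactly this amount is
$$
\mathop{\rm Res}_w\,w^n\sum_{j\le r}(\partial_j\bar v)[\phi'](w)\sum_{l\ge1}l\binom{-l-1}{j-1}w^{-l-j}\,\partial_l .
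$$
On $\bar u$ only $j=r$, $l=m$ contributes, giving $m\binom{-m-1}{r-1}\partial_r\bar v\,\partial_m\bar u\ne0$. This contradicts (6.1). So $\bar u$ depends only on $x_1,\dots,x_{2N-1}$, and *the solutions of level at most $R$ span a space of dimension at most $(R+1)^{2N}$.*

**Constructing solutions.** We use Coulomb gas integrals [13]. Integrate $Xe^\gamma$ over the arcs
$$
z_j=t_j+i\varepsilon j\,t_j(1-t_j),\qquad 0<t_j<1,\quad\varepsilon>0 .
$$
Normalize $\Delta$ as $\prod_{j<l}(z_l-z_j)^{c_jc_l}$, with arguments in $(-\pi/2,3\pi/2)$. Call the resulting formal series $Z_\omega(\varepsilon)$.

Let $f(w)=w^{n-N}(w-1)^N$ with $n\ge2N$, and put $v(f)={\rm Res}_wf(w)v(w)$. Then
$$
v(f)\,Xe^\gamma=\sum_j\mathop{\rm Res}_{w=z_j}f(w)G(w)\,Xe^\gamma.\tag{6.2}
$$
By (2.2), the polar part of $XG$ in $z_j$ is $\sum_{l=1}^{N-1}U_l(w)(z_j-w)^{-l-1}$, with $U_l$ independent of $z_j$. The $j$-th term of (6.2) is thus
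$$
\sum_{l=1}^{N-1}\frac{(-1)^{l+1}}{l!}\,\partial_{z_j}^l\big(f(z_j)U_l(z_j)\big)\,e^\gamma .
$$
Its integral over the $j$-th arc is zero, because $f$ vanishes to order at least $N$ at both ends.

We may perform this integration first. Indeed, ${\rm Res}_{w=z_j}fG$ is a combination, with polynomial coefficients, of terms $f^{(s)}(z_j)\prod_{l\ne j}(z_j-z_l)^{-n_l}$ with $s+\sum n_l<N$. These are bounded, since $|z_j-z_l|\ge C_{\varepsilon,L}|z_j(1-z_j)|$ on the arcs for some $C_{\varepsilon,L}>0$. Hence $v(f)Z_\omega(\varepsilon)=0$.

Let $\varepsilon\to0$. For $j<l$ the argument of $z_l-z_j$ tends to $0$ if $t_j<t_l$, and to $\pi$ if $t_j>t_l$. By dominated convergence the limit is $Z^{\rm ord}_{{\rm Sym}\,\omega}$, where
$$
Z^{\rm ord}_\omega=\int e^{\sum x_np_n/n}\,d\mu_\omega\;e^\gamma,\qquad d\mu_\omega=\prod_{j<l}(z_l-z_j)^{c_jc_l}\,dz\ \text{ on }\ 0<z_1<\dots<z_L<1 .
$$
So every $v(f)$ kills the span $W$ of the series $Z^{\rm ord}_{{\rm Sym}\,\omega}$. Among the modes in $v(f)$, the one that lowers the level most is $v_{(n)}$. Therefore *the lowest-level component of any element of $W$ satisfies (6.1).*

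**Bounding the level.** The coefficients of $Z^{\rm ord}_\omega$ at level $n$ are nonzero multiples of the integrals of the monomials of weight $n$ in $p_1,p_2,\dots$, where $p_j$ has weight $j$. We show that the measures $\mu_\omega$ are linearly independent on polynomials of weight $O(L^{10})$.

Choose $\epsilon>0$ smaller than all $a_j$ and all $|a_j-a_l|$, $j\ne l$. Let $h_j$ be the tent function of height 1 on $[(j-1)/L,\,j/L]$. Fix $\omega=(c_1,\dots,c_L)$, and let $\nu^0$ be the measure with the charge $c_j$ at the midpoint of the $j$-th interval.

If $\nu=\sum c'_j\delta_{z_j}$ is an ordered configuration of another word $\omega'$, then $|\nu(h_j)-c_j|\ge\epsilon$ for some $j$. Otherwise each of the $L$ open intervals would contain exactly one point, and $c_j'>c_j-\epsilon$. This would give $c'_j\ge c_j$ for all $j$, and hence $\omega'=\omega$, since the total charges agree.

Let $g_j$ be a Bernstein polynomial of $h_j$, of degree $O(L^4)$, with $|g_j-h_j|\le\epsilon/(4\gamma)$. It takes values in $[0,1]$ and has Lipschitz constant at most $2L$. Then
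$$
E(\nu)=\sum_j\big(\nu(g_j)-\nu^0(g_j)\big)^2
$$
is a polynomial of weight $O(L^4)$ with the following properties:

- $0\le E\le B$ on all configurations, where $B=L\gamma^2=O(L^3)$;
- $E\ge\epsilon^2/4$ on the configurations of every $\omega'\ne\omega$;
- $E\le\epsilon^2/8$ on a cube around $\nu^0$ with side of order $L^{-3}$, whose $\mu_\omega$-measure is at least $e^{-O(L^3)}$.

There are at most $M^L$ words, and each $\mu_{\omega'}$ has mass at most 1. For $f_\omega=(1-E/B)^s$ we get
$$
\int f_\omega\, d\mu_\omega\ge e^{-O(L^3)}\Big(1-\frac{\epsilon^2}{8B}\Big)^s,\qquad\sum_{\omega'\ne\omega}\int f_\omega\, d\mu_{\omega'}\le M^L\Big(1-\frac{\epsilon^2}{4B}\Big)^s .
$$
For a suitable $s=O(L^6)$ the matrix $\int f_\omega\, d\mu_{\omega'}$ is strictly diagonally dominant, and hence invertible. The weight of $f_\omega$ is at most $R=O(L^{10})$.

It follows that $\dim W=d$ and that every nonzero element of $W$ begins at level at most $R$. The lowest components span a space of the same dimension, so
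$$
d\le(R+1)^{2N}.
$$
There are at most $(L+1)^M$ ways to prescribe the multiplicities of the letters. Thus ${\cal B}$ has polynomial growth.

For the last statement of (B) we use known results. A Nichols algebra of diagonal type with polynomial growth has a finite root system. This is proved in [14] for $M=2$ and in [15] for all $M$. If moreover all $q_{jl}$ are roots of unity and all $q_{jj}\ne1$, the algebra is finite-dimensional (see section 3 of [14]). This completes the proof of (B).

## 7. The theories with no classical limit

Let $\{a,b\}=\{\alpha,k\alpha\}$ with $ab=m\in\{1,2,4\}$. If $a=b$, the field $T$ is conserved, so let $a\ne b$. By section 2 we may assume that $a^2,b^2$ are positive rational numbers. After changing the sign of $\chi$ if necessary, $a,b>0$.

Suppose first that neither square is an even integer. Then $q_{11}$ and $q_{22}$ are roots of unity different from 1, so both generators of ${\cal B}$ are nilpotent. They commute up to a sign, since $q_{12}=q_{21}=(-1)^m$. Hence $\dim{\cal B}<\infty$, and section 5 gives a current.

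Otherwise we may suppose that $b^2=2n$ with $n$ a positive integer. Put $b'=-2/b$, so that $b'^2=2/n$ and $a=-mb'/2$. By (2.4), $K(b)={\rm Vir}_b\subset K(b')$. Therefore
$$
K(a,b)\subset K(a,b'),
$$
and the larger space belongs to one of the theories of section 4.

- For $m=1$ we have $b'=-2a$ and $a^2=1/(2n)$. This is never a special Zhiber-Shabat coupling.
- For $m=2$ we have $a=-b'$, so a current requires $2/n\in\{1,2\}$. The case $n=1$ has $a=b$. The case $n=2$ is $(a,b)=(1,2)$, and a current is given in the Appendix.
- For $m=4$ we have $a=-2b'$, so a current requires $2/n\in\{1,2/3\}$. The case $n=2$ has $a=b$.

It remains to exclude $m=4$, $b^2=6$. Here $b+b'=a$. The fields $V_b$ and $V_{b'}$ are mutually local, and $Q_be^{b'}=(b/a)\,\partial e^a$. For a current $v\in K(a,b)$ this gives
$$
Q_b\big(e^{b'}_{(1)}v\big)=\frac ba\,(\partial e^a)_{(1)}v=-\frac ba\,Q_av=0 .
$$

The operator $Q_b$ is injective on $F_{b'}$. To see this, let $E_b(z)$ be the oscillator part of $V_b(z)$. On $F_0$ the operator $Q_b$ is the coefficient of $z^{-1}$ in $E_b(z)$, and on $F_{b'}$ it is the coefficient of $z$. The anti-involution $J_l\mapsto-J_{-l}$ takes $E_b(z)$ to $E_b(1/z)$. So the two maps are transposes for a form that is nondegenerate at each level. The first map is onto by (2.4), and hence the second is injective.

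We conclude that $e^{b'}_{(1)}v=0$. The variant at the end of section 3 now applies to the cluster $(b',b',-2b')$, with $b'^2=2/3$. The extra factor $z_1-z_2$ raises $g$ by $\frac12$, so
$$
\kappa=-\tfrac13,\qquad g=\tfrac43,\qquad\eta=\tfrac12 .
$$
Then $2\eta(2\eta+1)=2$, which contradicts (4.1). This completes the proof of (A).

## 8. Conclusion

We have determined the special couplings of all five models of [1], with no restriction on the level. The list in [1] is complete for the sine-Gordon model, and each of the other four models has infinitely many further special points.

At any special point the currents are numerous. If $v$ has level $N$, the highest parts of $v,\partial v,\partial^2v,\dots$ are algebraically independent, since each contains a new variable. Normally ordered products then give at least as many currents of level $n$ as there are partitions of $n$ into parts $\ge N$. Their number modulo total derivatives is therefore unbounded. The bounded multiplicities conjectured in [1] cannot hold if only derivatives are counted as trivial.

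Result (B), together with Heckenberger's classification of finite root systems [16], decides many other cases. For example, $\alpha^2=2/3$, $k=4$ is special, because its Nichols algebra is of type $A_2$ at a cube root of unity and has dimension 27. We have not classified the special couplings for arbitrary $k$, nor determined generators of the current algebras.

## Appendix A.

Here we verify the three explicit currents used above. For the sine-Gordon model, (2.1) gives
$$
Q_a(x_1^3-a^2x_3)=3a(a^2-1)\,x_1^2\,e^a ,
$$
which vanishes for $a=\pm1$.

The other two currents lie in ${\rm Vir}_b$, so only $Q_a$ has to be checked. The vector $e^a$ is primary of weight $h=a^2/2-\lambda_ba$. Put $f_j=L_{-1}^je^a/j!$. We use
$$
e^a_{(n)}L_{-j}=L_{-j}e^a_{(n)}+\big(n+(h-1)(j-1)\big)e^a_{(n-j)},\qquad e^a_{(0)}|0\rangle=0,\qquad e^a_{(-j-1)}|0\rangle=f_j .
$$

For $a=1$, $b=2$ we have $h=0$ and $L_{-2}f_1=(\frac12x_1^3+\frac32x_1x_2+x_3)e^a=3f_3$. Hence
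$$
Q_a(L_{-2}^2-L_{-4})|0\rangle=-2L_{-2}f_1+6f_3=0 .
$$

For $a^2=2/3$, $b=-2a$ we have $h=\frac12$ and $L_{-2}f_0=(\frac12x_1^2+\frac1{2a}x_2)e^a=\frac32f_2$. Take
$$
v=(8L_{-2}^3+3L_{-3}^2-24L_{-4}L_{-2}-6L_{-6})|0\rangle .
$$
Then
$$
\begin{aligned}
Q_av&=-12L_{-2}^2f_1+66L_{-2}f_3-6L_{-3}f_2+12L_{-4}f_1-180f_5\\
&=-12\big(L_{-2}L_{-1}-L_{-3}-\tfrac16L_{-1}^3\big)\big(L_{-2}f_0-\tfrac32f_2\big)=0 .
\end{aligned}
$$

The table lists all special couplings of the five models with $k\ne1$.

| $k$ | $\alpha^2$ | Current |
|---|---|---|
| $-1$ | $1$ | level 3 |
| $-1$ | $2$ | level 2 |
| $-2$ | $2/3$ | level 6 |
| $-2$ | $1$ | level 2 |
| $-2$ | $3,5,7,\dots$ | level $3\alpha^2-3$ |
| $2/\alpha^2$ | $1,\ 4$ | level 4 |
| $m/\alpha^2$, $m=1,2,4$ | $\alpha^2\in\mathbb Q_{>0}$ with $\alpha^2,\ m^2/\alpha^2\notin2\mathbb Z$ | section 5 |
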